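\documentclass{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}
\title{Periodicity of the exponents in the infinite products
$(1-x)^{a(1)}(1-x^2)^{a(2)}(1-x^3)^{a(3)}\cdots$
which expand into series of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

1. Any series $s=1+f(1)x+f(2)x^2+\cdots$ with integer coefficients can be written in exactly one way as
\[
s=(1-x)^{a(1)}(1-x^2)^{a(2)}(1-x^3)^{a(3)}\cdots
\]
with integer exponents. When every exponent is $1$, Euler found that the terms cancel almost completely, leaving only the coefficients $0$ and $\pm1$. The products of Gauss, Jacobi, Watson and Macdonald show cancellation of the same kind. All of these have periodic exponents and are modular forms. The question is whether anything else can produce such cancellation.\footnote{Euler's paper is E541, translated by J.~Bell. The classifications known to me start from periodic exponents or from a modular form. J.-P.~Serre, Glasgow Math.\ J.\ \textbf{27} (1985), found the lacunary even powers of Euler's product. G.~Mersmann (Diplomarbeit, Bonn, 1991) and R.~Lemke Oliver, Adv.\ Math.\ \textbf{241} (2013), classified eta quotients that are theta series. R.~Blecksmith, J.~Brillhart and I.~Gerst, Math.\ Comp.\ \textbf{51} (1988), found further periodic products with sparse series. W.~Kohnen, Proc.\ Amer.\ Math.\ Soc.\ \textbf{133} (2005), described the exponents of modular forms without zeros. I know of no earlier result that deduces periodicity or modularity from the size of the coefficients.}

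Call $s$ \emph{moderate} if $f(n)=O(n^K)$ for some $K$ and $s$ has no zero in $|x|<1$. The second condition holds whenever $|a(n)|\le e^{o(n)}$, since the product then converges in the disc. We shall find, in \S\S11 and 14, that every moderate series is a holomorphic modular form multiplied by a product whose exponents vanish outside a set of density zero.

From now on $s$ is moderate. Constants may depend on $s$, except in \S\S6 and 8, where they are absolute. We write $e(\theta)=e^{2\pi i\theta}$, and $E$ denotes a finite nonempty subset of $\mathbb R/\Z$.

2. Taking the logarithm gives $-\log s=\sum_{m\ge1}c(m)x^m$, where
\begin{equation}\label{ca}
c(m)=\sum_{k\mid m}\frac{a(m/k)}k,\qquad
a(m)=\sum_{k\mid m}\frac{\mu(k)\,c(m/k)}k .
\end{equation}
Extend $a$ and $c$ to even sequences on $\Z$ that vanish at $0$, and put
\[
u_r(\theta)=-2\log|s(re(\theta))|=\sum_{m\in\Z}c(m)r^{|m|}e(m\theta).
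\]
By hypothesis $u_r\ge-C\log\frac e{1-r}$. Since $u_r$ has mean zero, it follows that $\int|u_r|\ll\log\frac e{1-r}$. The choice $r=1-1/(2|m|)$ then gives $c(m)\ll\log2|m|$.

3. The lower bound for $u_r$ becomes independent of $r$ after integration. With $\kappa(h)=h\log(e/h)$, we have for every arc $I$\footnote{This inequality is due to B.~Korenblum, Acta Math.\ \textbf{135} (1975), and the function $U$ of \S4 is his premeasure. A proof is included for completeness.}
\begin{equation}\label{arc}
\int_Iu_r\ge-C\kappa(|I|).
\end{equation}
To see this, put $\delta_j=2^{-j}|I|$ for $j\ge0$. Write the indicator of the open arc as a sum of smooth functions $\phi_j\ge0$, with $\phi_j$ supported at distance about $\delta_j$ from the ends, so that $\int\phi_j\ll\delta_j$ and $\int|\phi_j'''|\ll\delta_j^{-2}$. With $\rho=1-\delta_j^3$,
\[
\Big|\int\phi_j\,(u_r-u_{r\rho})\Big|
\ll\sum_{m\ge1}\frac{\delta_j^{-2}}{m^3}\cdot\log2m\cdot m\delta_j^3\ll\delta_j,
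\]
while $\int\phi_ju_{r\rho}\ge-C\kappa(\delta_j)$ by \S2. Summing over $j$ proves \eqref{arc}.

4. Consider now the square integrable function
\[
U(\theta)=\sum_{m\ne0}\frac{c(m)}{2\pi im}\,e(m\theta).
\]
Its Abel means converge on a set of full measure, and there \eqref{arc} gives
\[
U(\theta+h)-U(\theta)\ge-C\kappa(h)\qquad(0<h\le1).
\]
On this set $U$ is therefore bounded, and it cannot fall by a fixed amount over arbitrarily short distances. So it has one-sided limits everywhere. We replace $U$ by its limit from the right, for which the inequality holds without exception. Let $\sigma(\xi)$ be the jump of $U$ at $\xi$. Then
\[
\sigma(\xi)\ge0,\qquad\sigma(-\xi)=\sigma(\xi),
\]
the second because $U$ is odd almost everywhere.

Any $R$ disjoint half-open arcs belong to a partition of the circle into at most $2R$ arcs. The increments of $U$ over this partition add up to zero. By the concavity of $\kappa$, the negative ones add up to at least $-C\log2eR$. Hence the absolute values of the increments over the given arcs have sum $O(\log2R)$. Shrinking the arcs, we obtain
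\begin{equation}\label{sig}
\sum_{\xi\in E}\sigma(\xi)\ll\log2|E| .
\end{equation}
Moreover, the $j$th largest increment in any partition is $O(j^{-1}\log2j)$. So the sum of the $\frac32$ powers of the absolute increments is bounded, and so is $\sum\sigma(\xi)^{3/2}$.

5. For a sequence $b$ on $\Z$ put
\[
\|b\|^2=\limsup_{N\to\infty}\frac1{2N}\sum_{|m|\le N}|b(m)|^2 .
\]
Following Besicovitch, call $b$ \emph{almost periodic} if it is a limit of trigonometric polynomials in this seminorm. Its \emph{coefficient} $\beta(\xi)$ is then the mean value of $b(m)e(-m\xi)$, and $\|b\|^2=\sum|\beta(\xi)|^2$.

The sequence $c$ is almost periodic, with coefficients $\sigma(\xi)$.\footnote{The argument is that of N.~Wiener on quadratic variation, J.\ Math.\ and Phys.\ \textbf{3} (1924).} Indeed, given $\epsilon>0$, let
\[
c_\epsilon(m)=\sum_{\sigma(\xi)>\epsilon}\sigma(\xi)e(m\xi),
\]
and subtract from $U$ the finitely many sawtooth functions that carry the jumps greater than $\epsilon$. The remainder $V$ has Fourier coefficients $(c(m)-c_\epsilon(m))/2\pi im$. For large $N$, its increments over any partition into $N$ equal arcs are at most $2\epsilon$ in absolute value. By \S4 the sum of their $\frac32$ powers is bounded independently of $\epsilon$. So Parseval's formula gives
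\[
\frac1N\sum_{0<|m|\le N/2}|c(m)-c_\epsilon(m)|^2
\ll N\int_0^1|V(\theta+1/N)-V(\theta)|^2\,d\theta\ll\epsilon^{1/2},
\]
as required.

The sequence equal to $c(m/k)$ when $k\mid m$, and to zero otherwise, has coefficients $\sigma(k\xi)/k$. Its mean square over every interval $[-N,N]$ is $O(1/k)$. Hence the second sum in \eqref{ca} converges in our seminorm, and $a$ is almost periodic too. Its coefficients $\alpha(\xi)$ are real and even, and
\begin{equation}\label{as}
\alpha(\xi)=\sum_{k\ge1}\frac{\mu(k)\,\sigma(k\xi)}{k^2},\qquad
\sigma(\xi)=\sum_{k\ge1}\frac{\alpha(k\xi)}{k^2}.
\end{equation}
Multiplication by $k$ is at most $\min(k,|E|)$ to one on $E$, so \eqref{sig} gives
\begin{equation}\label{first}
\sum_{\xi\in E}|\alpha(\xi)|\ll\log^22|E| .
\end{equation}

6. So far we have not used the fact that the exponents are integers. Its first consequence is that the frequencies have few generators.

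\emph{Let $b$ be an almost periodic sequence of integers whose coefficients satisfy $\sum_E|\beta|\le M\log^22|E|$ for all $E$, where $M\ge1$. Let $R\ge M$ be large, and put $d=\lceil M^2\log^6R\rceil$. Then there are $\xi_1,\dots,\xi_d$ such that every $\xi$ with $|\beta(\xi)|>1/R$ has the form $\sum l_i\xi_i$ with integers $|l_i|\le R^4$.}

The $j$th largest coefficient is at most $Mj^{-1}\log^22j$. Hence $\|b\|\ll M$, and the polynomial $g$ formed from the $\lceil R^{20}\rceil$ largest terms satisfies $\|b-g\|^2\ll R^{-17}$. Let $A\ll M\log^2R$ be the sum of the absolute values of its coefficients. We may suppose that $A>0$. Choose $\xi_1,\dots,\xi_d$ independently among its frequencies, with probabilities $|\beta(\xi)|/A$, and put\footnote{This is Maurey's sampling method. It was applied to Boolean functions by J.~Bruck and R.~Smolensky, SIAM J.\ Comput.\ \textbf{21} (1992), and to almost periods by E.~Croot, I.~{\L}aba and O.~Sisask, Combin.\ Probab.\ Comput.\ \textbf{22} (2013).}
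\[
h(m)=\frac Ad\operatorname{Re}\sum_{i=1}^d\frac{\beta(\xi_i)}{|\beta(\xi_i)|}\,e(m\xi_i).
\]
For each $m$, Hoeffding's inequality bounds the probability of $|h(m)-\operatorname{Re}g(m)|>\frac19$ by $2\exp(-d/162A^2)\le R^{-20}$. Take a continuous function lying between the indicators of $|w|>\frac18$ and $|w|>\frac19$. Its composition with $h-\operatorname{Re}g$ has a mean value, whose expectation is at most $R^{-20}$. So we can fix the $\xi_i$ in such a way that $|b-h|\le\frac14$ outside a set of upper density $O(R^{-17})$.

Let $\Phi$ be the continuous function that equals $n$ on $[n-\frac14,n+\frac14]$ for each integer $n$ and is linear in between. Outside the exceptional set we have $b=\Phi(h)$ exactly. By the Cauchy--Schwarz inequality, the upper mean of $|b-\Phi(h)|$ is $O(R^{-7})$.

Now $\Phi(h(m))$ is the value at $(m\xi_1,\dots,m\xi_d)$ of a function on the $d$-dimensional torus, with Lipschitz constant $O(A/d)$ in each variable. Its Fej\'er mean of degree $\lfloor R^4\rfloor$ in each variable differs from it by $O(AR^{-4}\log R)=O(R^{-2})$. Therefore $\beta(\xi)=O(R^{-2})$ unless $\xi$ has the stated form.

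7. This allows a large improvement of \eqref{first}. The reason is that each jump of $U$ forces further jumps at its $k$th parts, and all of these must be paid for in \eqref{sig}. Write $\Lambda_t=\frac1t\Z/\Z$. We shall prove that
\begin{equation}\label{second}
\sum_{\xi\in\Lambda_t}\sigma(\xi)\ll\log\log16t,\qquad
\sum_{\xi\in E}|\alpha(\xi)|\ll(\log\log16|E|)^2 .
\end{equation}

Let $R$ be large and $t\le R$. Apply \S6 to $a$, with $R^{10}$ in place of $R$, and adjoin the generator $\xi_0=1/t$. Put
\[
G(L)=\Big\{\sum_{i=0}^dl_i\xi_i:\ l_i\in\Z,\ |l_i|\le L\Big\}.
\]
Then $d\ll\log^6R$, and $|\alpha|\le R^{-10}$ outside $G(R^{40})$.

Call a prime $p$ \emph{bad} if $G(R^{100})$ contains an element of order $p$. Elements of distinct prime orders have distinct subset sums. So the number $B$ of bad primes satisfies $2^B\le(2BR^{100}+1)^{d+1}$. Thus $B\ll\log^7R$, and by Mertens' theorem
\begin{equation}\label{bad}
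\prod_{p\text{ bad}}(1-1/p)^{-1}\ll\log\log R .
\end{equation}

Suppose first that $E\subset G(R^{41})$ and $|E|\le R$. Let $\xi\in E$, and let $k\le R$ be squarefree and free of bad primes. Call $\theta$ a \emph{proper $k$th part} of $\xi$ if $k\theta=\xi$ and $(k/p)\theta\notin G(R^{60})$ for every prime $p\mid k$. Since $p$ is not bad, at most one solution of $p\zeta=\xi$ lies in $G(R^{60})$. By the Chinese remainder theorem, $\xi$ has at least $\varphi(k)$ proper $k$th parts.

If $\theta$ is one of them, and $j\theta\in G(R^{41})$ with $1\le j\le R^{10}$, then $k\mid j$. For otherwise some prime $p\mid k$ does not divide $j$. We can then write $k/p=vk+wj$ with $|v|\le j$ and $|w|\le k$, and this puts $(k/p)\theta$ in $G(R^{60})$.

Two things follow. The proper parts belonging to different pairs $(k,\xi)$ are distinct. Also, by \eqref{as},
\[
\sigma(\theta)=\sum_{k\mid j}\frac{\alpha(j\theta)}{j^2}+O(R^{-10})
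=\frac{\sigma(\xi)}{k^2}+O(R^{-10}).
\]
There are at most $R^3$ proper parts altogether, and \eqref{sig} applied to them gives
\[
\sum_{\xi\in E}\sigma(\xi)\cdot\sum_k\frac{\varphi(k)}{k^2}\ll\log R .
\]
Over all squarefree $k\le R$ the last sum would be $\gg\log R$. Excluding the bad primes divides it by at most the product in \eqref{bad}. Hence
\begin{equation}\label{inside}
\sum_{\xi\in E}\sigma(\xi)\ll\log\log R\qquad(E\subset G(R^{41}),\ |E|\le R).
\end{equation}
Taking $E=\Lambda_t$ gives the first half of \eqref{second}.

For the second half, let $|E|\le R$. We may assume that $E\subset G(R^{40})$, since the other points contribute at most $R^{-9}$. Sum the first formula of \eqref{as} over $E$. The terms with $k>R$ give $O(1)$. For $k\le R$, the bound \eqref{inside} applies to the set $\{k\xi:\xi\in E\}$. If $\xi,\xi'\in E$ and $k\xi=k\xi'$, then every prime dividing the order of $\xi-\xi'$ is bad. So multiplication by $k$ is at most $k'$ to one on $E$, where $k'$ is the largest divisor of $k$ composed of bad primes. Since $\sum_kk'/k^2\ll\log\log R$ by \eqref{bad}, this completes the proof of \eqref{second}.

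8. With so small a bound, integrality has a second consequence: the almost periods form a group.

\emph{Let $b$ be an almost periodic sequence of integers with $\sum_E|\beta|\le M(\log\log16|E|)^2$ for all $E$, where $M$ is large. Then for some positive integer $T\le\exp(M^{17})$,}
\[
\sum_{T\xi\ne0}|\beta(\xi)|^2\le e^{-M}.
\]

For an integer $j$ put\footnote{The model for this statement is H.~Helson's theorem, Proc.\ Amer.\ Math.\ Soc.\ \textbf{4} (1953): integers which are the Fourier coefficients of a measure are periodic apart from finitely many terms. That theorem does not apply here, because we have no finite measure. Counting mass scale by scale is familiar from work on Littlewood's problem, such as B.~Green and S.~Konyagin, Canad.\ J.\ Math.\ \textbf{61} (2009). A gap is used to turn almost periods into a subgroup by G.~Conant, Proc.\ Amer.\ Math.\ Soc.\ \textbf{149} (2021).}
\[
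D(j)=\|b(\cdot+j)-b\|^2=\sum_\xi\Delta(\xi)^2,\qquad
\Delta(\xi)=|\beta(\xi)|\,|e(j\xi)-1| .
\]
An integer is at most its own square in absolute value, so $\Delta(\xi)\le D(j)$ for every $\xi$. Let $X$ consist of the $\lfloor\exp(M^3)\rfloor$ frequencies with the largest coefficients. Then
\[
\sum_{\xi\in X}|\beta(\xi)|\le M^{3/2},\qquad
\sum_{\xi\notin X}|\beta(\xi)|^2\le\exp(-M^3/2).
\]

Suppose that $D=D(j)\ge\exp(-M^2)$. In the sum $D=\sum\Delta^2$, the frequencies outside $X$ contribute at most $4\exp(-M^3/2)$. Those in $X$ with $|\beta|<D/M^2$ contribute at most $4DM^{-1/2}$. Those in $X$ with $|\beta|>DM^2$ number at most $M^{-1/2}/D$, and so contribute at most $DM^{-1/2}$. The remaining ones therefore contribute at least $D/2$. Since $\Delta^2\le2D|\beta|$, we conclude that
\[
\sum_{\xi\in X,\ D/M^2\le|\beta(\xi)|\le DM^2}|\beta(\xi)|\ge\frac14 .
\]

Now take $\delta_i=e^{-M}M^{-5i}$ for $1\le i\le5M^{3/2}$. These numbers exceed $\exp(-M^2)$, and the ranges $[\delta_i/M^2,4\delta_iM^2]$ are disjoint. As the total over $X$ is at most $M^{3/2}$, there is a $\delta$ among them for which no $D(j)$ lies in $(\delta,4\delta]$. The function $\sqrt{D(j)}$ is even and subadditive. Hence the integers $j$ with $D(j)\le\delta$ form a group.

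It remains to find a small positive member of this group. Apply \S6 with $3M$ in place of $M$ and with $R=\exp(4M^2)$, so that $d\ll M^{14}$. By Dirichlet's theorem there is a positive $j\le\lceil R^7\rceil^d\le\exp(M^{17})$ for which every $j\xi_i$ is within $R^{-7}$ of an integer. Since $\sum|\beta|^{3/2}\ll M^{3/2}$, we have
\[
D(j)\ll M^2d^2R^{-6}+M^{3/2}R^{-1/2},
\]
so that $D(j)\le\delta$. The group is therefore $T\Z$ with $1\le T\le\exp(M^{17})$. The mean of $D$ over $T\Z$ is $2\sum_{T\xi\ne0}|\beta(\xi)|^2$, and the assertion follows.

9. We next construct a chain of moduli, for each of which $a$ is nearly constant on every residue class. Put
\[
W(t)=\sum_{\xi\in\Lambda_t}|\alpha(\xi)|,\qquad
A_t(h)=\sum_{\xi\in\Lambda_t}\alpha(\xi)e(h\xi),
\]
so that $A_t(h)$ is the mean of $a$ over the class $h$ modulo $t$. Let $\rad t$ be the product of the primes dividing $t$.

There is one stage for each integer $y\ge y_0$, where $y_0$ is large. At stage $y$ write
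\[
L=\log y,\qquad\epsilon=L^{-3},\qquad t^*=t\,(\rad t)^y .
\]
Begin with $t=y\,v_{y-1}$, where $v_{y_0-1}=(y_0-1)!$. As long as some positive integer $T\le\exp(L^{51})$ satisfies $W(t^*T)>W(t)+\epsilon$, replace $t$ by $t^*T$. When there is none, put $t_y=t$ and $v_y=t^*$.

Each stage ends after fewer than $L^6$ replacements. Indeed, as long as no stage has exceeded its allowance, we have $\log\rad t\ll yL^{57}$, and so $\log t^*\ll y^3L^{63}$. Then $W(t)\ll L^2$ by \eqref{second}, and this leaves room for only $O(L^5)$ increases of size $\epsilon$. We have thus obtained
\[
y!\mid t_y\mid v_y\mid t_{y+1},\qquad\log v_y\le y^4,\qquad W(v_y)\ll L^2,
\]
\begin{equation}\label{settled}
W(v_yT)-W(t_y)\le\epsilon\qquad(1\le T\le\exp(L^{51})).
\end{equation}
The primes which divide $v_{y+1}$ but not $v_y$ will be called \emph{new}. They all exceed $y$, and there are $O(L^{57})$ of them.

Let $t=t_y$, and for any integer $h$ consider $b(m)=a(h+tm)$. This is an almost periodic sequence of integers, with coefficients
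\[
\beta(\zeta)=\sum_{t\xi=\zeta}\alpha(\xi)e(h\xi).
\]
By \eqref{second} it satisfies the hypothesis of \S8 with $M=L^3$. Take the number $T$ found there. By \eqref{settled}, the coefficients with $T\zeta=0$ and $\zeta\ne0$ have absolute sum at most $\epsilon$. Hence
\[
\|b-A_t(h)\|^2\le\epsilon^2+e^{-M}\le4\epsilon^2 .
\]
So $A_t(h)$ lies within $2\epsilon$ of an integer, which we call $a_y(h)$. The sequence $a_y$ is periodic and even, and
\begin{equation}\label{near}
|A_{t_y}(h)-a_y(h)|\le2\epsilon\ \text{ for all }h,\qquad\|a-a_y\|\le4\epsilon .
\end{equation}

10. It remains to show that the sequences $a_y$ stop changing. We shall see that the integer $a_y(0)$ is bounded above, and that it increases whenever $a_y$ changes.

For a function $\gamma$ on $\Lambda_v$ put
\[
Z\gamma(\theta)=\sum_{k\ge1}\frac{\gamma(k\theta)}{k^2},\qquad
\|\gamma\|_1=\sum_{\theta\in\Lambda_v}|\gamma(\theta)|,\qquad
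z(v)=\sum_{k\ge1}\frac{(k,v)}{k^2}.
\]
Multiplication by $k$ maps $\Lambda_v$ onto $\Lambda_{v/(k,v)}$, with fibres of size $(k,v)$. So $Z$ has norm at most $z(v)$. The same holds for its inverse, which is obtained by inserting $\mu(k)$. The multiples of any given number $l$ contribute at most $z(v)/l$ to $z(v)$. Also $z(v)\le2\sum_{l\mid v}1/l$ and $y!\mid v_y$, so that
\[
L\le z(v_y)\ll L .
\]
The group $\Lambda_{v_y/(k,v_y)}$ contains $\Lambda_{t_y}$ unless $k$ is divisible by $p^{y+1}$ for some prime $p$. Consequently, if $\gamma$ is supported in $\Lambda_{t_y}$,
\begin{equation}\label{total}
\sum_{\theta\in\Lambda_{v_y}}Z\gamma(\theta)
=z(v_y)\Big(\sum_\theta\gamma(\theta)+O(2^{-y}\|\gamma\|_1)\Big).
\end{equation}
Apply this to the restriction of $\alpha$ to $\Lambda_{t_y}$. Since $Z\alpha=\sigma$, we find from \eqref{settled} and \eqref{near} that
\[
\sum_{\theta\in\Lambda_{v_y}}\sigma(\theta)=z(v_y)\big(a_y(0)+O(\epsilon)\big).
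\]
The left side is $O(L)$ by \eqref{second}. Hence $a_y(0)$ is bounded above.

Now write $t,v,t',v'$ for $t_y,v_y,t_{y+1},v_{y+1}$, and work on $\Lambda_{v'}$. Let $\alpha_0$ be the restriction of $\alpha$ to $\Lambda_t$, and $\gamma$ its restriction to $\Lambda_{t'}\setminus\Lambda_v$. By \eqref{settled},
\[
\alpha=\alpha_0+\gamma+\omega,\qquad\|\omega\|_1\le2\epsilon .
\]
On $\Lambda_v$ the function $Z\gamma$ vanishes. Elsewhere $Z\gamma\ge-|Z\alpha_0|-|Z\omega|$, because $\sigma\ge0$.

Suppose that $\theta\in\Lambda_{v'}\setminus\Lambda_v$ and $k\theta\in\Lambda_t$. Then $(k,v')\theta\in\Lambda_t$, so $(k,v')$ does not divide $v/t=(\rad t)^y$. Thus $k$ is divisible by a new prime or by some $p^{y+1}$. It follows that
\[
\sum_{\theta\in\Lambda_{v'}\setminus\Lambda_v}|Z\alpha_0(\theta)|
\ll W(t)\,z(v')\Big(\frac{L^{57}}y+2^{-y}\Big)\ll\epsilon L .
\]
The negative values of $Z\gamma$ therefore add up to $O(\epsilon L)$. On the other hand
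\[
\sum_\theta\gamma(\theta)=A_{t'}(0)-A_v(0)=a_{y+1}(0)-a_y(0)+O(\epsilon).
\]
So \eqref{total}, at stage $y+1$, yields
\[
\|Z\gamma\|_1=z(v')\big(a_{y+1}(0)-a_y(0)+O(\epsilon)\big).
\]
Since the left side is nonnegative, the integers $a_y(0)$ never decrease. Being bounded, they are eventually constant. From then on
\[
\|\gamma\|_1\le z(v')\,\|Z\gamma\|_1\ll\epsilon L^2=1/L .
\]
By \eqref{settled} and \eqref{near} we have $|a_{y+1}(h)-a_y(h)|\le\|\gamma\|_1+O(\epsilon)<1$ for every $h$. Hence $a_{y+1}=a_y$.

11. Let $\bar a$ be the final value of the sequences $a_y$. Letting $y\to\infty$ in \eqref{near} gives $\|a-\bar a\|=0$, and we have reached the following conclusion.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $s=\prod_{n\ge1}(1-x^n)^{a(n)}$ be a series with integer coefficients of polynomial growth and with no zero in $|x|<1$. Then there is a periodic sequence of integers $\bar a$, with $\bar a(-n)=\bar a(n)$, such that}
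\[
\sum_{n\le N}\big(a(n)-\bar a(n)\big)^2=o(N).
\]
\emph{In particular $a(n)=\bar a(n)$ for all $n$ outside a set of density zero.}

\begin{center}
{\Large Investigation of the two factors of the series}
\end{center}

12. Theorem 1 splits the series as $s=s_0s_1$, where
\[
s_0=\prod_{n\ge1}(1-x^n)^{\bar a(n)},\qquad
s_1=\prod_{n\ge1}(1-x^n)^{a(n)-\bar a(n)} .
\]
Let $t$ be an even period of $\bar a$, and let $P(x)=\prod(1-x^n)$ be Euler's product. For $0<g<t/2$, Jacobi's triple product is
\[
J_g=\prod_{n\equiv0,\pm g\ (t)}(1-x^n)=\sum_{j\in\Z}(-1)^jx^{tj(j-1)/2+gj}.
\]
Since $\bar a$ is even,
\[
s_0=P(x^t)^{\bar a(0)}\Big(\frac{P(x^{t/2})}{P(x^t)}\Big)^{\bar a(t/2)}
\prod_{0<g<t/2}\Big(\frac{J_g}{P(x^t)}\Big)^{\bar a(g)} .
\]
Put $x=e(\tau)$ with $\tau=\theta+i\eta$. Up to rational powers of $x$, both $P$ and $J_g$ are theta series of weight $\frac12$. So, for a suitable rational $\rho$, the function $\Theta=e(\rho\tau)s_0$ is modular of weight
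\[
k=\tfrac12\,\bar a(0)
\]
on a congruence subgroup. It has no zeros or poles in the upper half-plane, and it is meromorphic at the cusps.

For a reduced fraction $\xi=h/q$ put $Y=\eta/|q\tau-h|^2$. The regions $Y>1$ are the Ford discs, and they are disjoint. For $\eta\le1$, modularity shows that $\log(\eta^{k/2}|\Theta|)$ is bounded outside these discs. In the disc at $\xi$ it gives
\begin{equation}\label{cusp}
\log(\eta^{k/2}|\Theta|)=-\lambda_\xi Y+\tfrac k2\log Y+O(1).
\end{equation}
There are finitely many classes of cusps, so the error term is uniform and the numbers $\lambda_\xi$ are bounded.

To find $\lambda_\xi$, apply Abel summation to the mean value of $c(m)e(m\xi)$. This gives
\begin{equation}\label{radial}
\lim_{\eta\to0}\eta\log|s(e(\xi+i\eta))|=-\frac{\sigma(\xi)}{2\pi}.
\end{equation}
The same formula holds for $s_0$. Indeed $\bar a$ has the same coefficients $\alpha$ as $a$, so by \eqref{ca} and \eqref{as} it leads to the same $\sigma$. Hence $\lambda_\xi=q^2\sigma(\xi)/2\pi\ge0$. Every cusp is equivalent to some finite $\xi$, so $\Theta$ is holomorphic at all cusps. In particular $s_0$ is moderate, and $k\ge\frac12$ unless $s_0=1$.

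13. The other factor is moderate as well. Outside the Ford discs, \S12 gives at once $\log|s_1|\le C\log(2/\eta)$ for $\eta\le1$. Inside the disc at $\xi$ we have $\eta^2\le|q\tau-h|^2<\eta$. So, for a large $C$ independent of $\xi$, the harmonic function
\[
H=C\log\frac2{|q\tau-h|^2}-\log|s|
\]
is nonnegative there. A modular transformation carries the disc to the half-plane $Y>1$, and the vertical segment ending at $\xi$ to a vertical ray. Along this ray $H/Y\to\lambda_\xi$, by \eqref{radial}. The Herglotz representation of a nonnegative harmonic function then gives $H\ge\lambda_\xi(Y-1)$ throughout the half-plane. Thus
\[
\log|s|\le-\lambda_\xi Y+O(\log(2/\eta)).
\]
Comparing this with \eqref{cusp}, we obtain $\log|s_1|\le C\log(2/\eta)$ in the discs too. By Cauchy's inequality, the coefficients of $s_1$ grow at most polynomially.

14. The weight can now be bounded by the size of the coefficients of $s$. Let $\eta$ be small and put $\ell=\log(1/\eta)$. Let $\Omega$ be the set of $\theta\in[0,1)$ for which $Y>\sqrt\ell$ for some fraction $h/q$. This requires $q\le(\eta\sqrt\ell)^{-1/2}$ and $|q\theta-h|\le(\eta/\sqrt\ell)^{1/2}$. So $\Omega$ has measure at most $2/\sqrt\ell$.

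Outside $\Omega$ we have $\log|s_0|\ge\frac12k\ell-O(\sqrt\ell)$, by \S12. The function $\log|s_1|$ has mean zero and is at most $O(\ell)$, so its integral outside $\Omega$ is at least $-O(\sqrt\ell)$. Jensen's inequality on the complement of $\Omega$ therefore gives
\[
1+\sum_{n\ge1}f(n)^2e^{-4\pi n\eta}=\int_0^1|s|^2\,d\theta\ge\exp\big(k\ell-O(\sqrt\ell)\big).
\]
If $\sum_{n\le N}f(n)^2=O(N^w)$ with $w\ge0$, the left side is $O(e^{w\ell})$, and so $k\le w$. Together with \S\S12 and 13 this proves the following.

\medskip\noindent
\textbf{Theorem 2.} \emph{Every moderate series is the product of two moderate series $s_0$ and $s_1$, with these properties. The exponents of $s_1$ vanish outside a set of density zero. The series $s_0$, multiplied by a rational power of $x$, is a holomorphic modular form of weight $\bar a(0)/2$ on a congruence subgroup. If $\sum_{n\le N}f(n)^2=O(N^w)$ with $w\ge0$, this weight is at most $w$.}

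\medskip
15. Let us return to products like Euler's. Serre and Stark proved that every holomorphic modular form of weight $\frac12$ on $\Gamma_1(4N)$ is a linear combination of series $\sum_{n\in\Z}\psi(n)x^{dn^2}$, with $d\ge1$ and $\psi$ an even Dirichlet character.\footnote{J.-P.~Serre and H.~M.~Stark, \emph{Modular forms of weight $1/2$}, Lecture Notes in Math.\ \textbf{627} (1977).} This applies to $\Theta$ whenever $k=\frac12$, after $x$ is replaced by a suitable power of $x$. In that case we say that $s_0$ \emph{is a theta series}. Its coefficients are then bounded, and the powers of $x$ that occur in it are values of finitely many quadratic polynomials, as the pentagonal numbers are.

If $a(n)\ne0$ on a set of positive upper density, then $\bar a\ne0$, and so $k\ge\frac12$. We have $k\le\frac12$ in two cases. One is $w<1$ in Theorem 2. The other is that every $a(n)$ is $0$ or $1$, for then the same is true of $\bar a(0)$. Hence:

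\medskip\noindent
\textbf{Theorem 3.} \emph{Let $S$ be a set of positive integers of positive upper density, and suppose that the coefficients of $\prod_{n\in S}(1-x^n)$ grow at most polynomially. Then $S$ differs by a set of density zero from a union $S_0$ of residue classes to one modulus. These classes include the zero class and are symmetric under change of sign, and $\prod_{n\in S_0}(1-x^n)$ is a theta series.}

\emph{More generally, let $s$ be moderate, with $a(n)\ne0$ on a set of positive upper density, and let $\sum_{n\le N}f(n)^2=O(N^w)$. Then $w\ge\frac12$. If $w<1$, then $s_0$ is a theta series.}

\medskip
Euler's series has $w=\frac12$. So in this sense no product with a positive proportion of its factors present cancels better than his.

16. Three examples show the limits of Theorem 1.

The exceptional set cannot be removed, or even made finite, since $\prod_j(1-x^{2^j})$ has all its coefficients equal to $\pm1$.

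The exponents must be integers. The function
\[
\exp\frac{-x}{1-x}=\prod_{n\ge1}(1-x^n)^{\varphi(n)/n}
\]
is bounded in the disc and has no zero there, but its exponents are not periodic outside any set of density zero.

Polynomial growth cannot be replaced by any bound $n^{K(n)}$ with $K(n)\to\infty$. For take $t_1\mid t_2\mid\cdots$ increasing as fast as we please, and form $\prod_jP(x^{t_j})$. The coefficient of $x^n$ is at most $(n+1)^J$ in absolute value, where $J$ is the number of $t_j\le n$. Yet the exponents take every positive integer value on a set of positive density.

The proof gives no bound for the exceptional set beyond $o(N)$, and it does not describe the possible factors $s_1$. The size of such sparse products belongs with the problem of Erd\H os and Szekeres on finite products, which is not treated here.\footnote{See J.~Bourgain and M.-C.~Chang, \emph{On a paper of Erd\H os and Szekeres}, arXiv:1509.08411, where M\"obius inversion is also applied to the logarithm of the product, and Q.~Tang, Proc.\ Amer.\ Math.\ Soc.\ \textbf{154} (2026), 3381--3388.}

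\end{document}
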